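\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\hJ}{\widehat{\mathcal{J}}}
\newcommand{\tJ}{\widetilde{\mathcal{J}}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\weakly}{\rightharpoonup}
\newcommand{\Cc}{\mathrm{C}^\infty_{\mathrm{c}}}

\title[An elementary approach to parabolic Riesz flows]{Parabolic $\alpha$-Riesz flows: an elementary approach to the limits $\alpha\to 0^+$, $\alpha\to d^-$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of De Luca, Morini, Ponsiglione and Spadaro that the renormalized parabolic $\alpha$-Riesz flows converge to the $0$-fractional heat flow as $\alpha\to0^+$. We pass to the limit directly in the equation and in the energy identity, using that the short-range part of the energy increases as $\alpha$ decreases. No strong compactness, gradient flow theory or spectral theory is needed.

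The other limit flows found by those authors are obtained from the exponential series. This also settles the case of the reversed sign, which they left open.

\vskip5pt
\noindent\textsc{Keywords:} Riesz potentials; Logarithmic Laplacian; Fractional heat flow; $\Gamma$-convergence
\vskip5pt
\noindent\textsc{AMS subject classifications:} 35R11, 49J45, 35K20
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

When its order tends to zero, a suitably scaled fractional operator approaches a multiple of the identity, and its nonlocal character survives only in the next term of the expansion. This happens both for fractional Laplacians and for Riesz potentials. The present paper concerns the evolution equations driven by the latter.

Let us first recall what is known. For the $s$-Gagliardo seminorms, the leading term as $s\to0^+$ was computed in \cite{MS}. The next term gives rise to the logarithmic Laplacian of \cite{CW} and, for sets, to the $0$-fractional perimeter of \cite{DNP}. The corresponding limits of curvature flows and of fractional heat flows were found in \cite{CDNP} and \cite{CDKNP}, respectively. In \cite{DMPS}, De Luca, Morini, Ponsiglione and Spadaro consider a bounded Lipschitz open set $\Omega\subset\R^d$ and, for $\alpha\in(0,d)$, the energies
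\[
\J^\alpha(u):=-\int_\Omega\int_\Omega\frac{u(x)u(y)}{|x-y|^{d-\alpha}}\ud y\ud x\,,\qquad
\hJ^\alpha(u):=\J^\alpha(u)+\frac{d\omega_d}{\alpha}\|u\|^2_{L^2(\Omega)}\,.
\]
They determine the limits of the associated $L^2$ gradient flows in four regimes, two as $\alpha\to0^+$ and two as $\alpha\to d^-$. The central result, and the only one in which the limit operator is unbounded, is \cite[Theorem 4.4]{DMPS}. It states that the flows of $\hJ^\alpha$ converge to the $0$-fractional heat flow weakly in $H^1([0,T];L^2(\Omega))$. If the initial energies converge to the energy of the limit datum, then the convergence is strong and the energies converge at every time.

The proof in \cite{DMPS}, the only one we know of, has three stages. The first is a strong compactness lemma for sequences of bounded energy, based on truncated kernels and the Fr\'echet--Kolmogorov criterion. The second is the $\Gamma$-convergence of $\hJ^\alpha$. The third is the stability theorem for $\lambda$-convex gradient flows \cite[Theorem 3.8]{CDKNP}, which rests on minimizing movements and uniform error estimates for the time discretization.

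We now describe our argument. The central result is Theorem \ref{main} below, with the same assumptions and conclusions as in \cite{DMPS}. For $\alpha>0$ the flow is a linear ordinary differential equation in $L^2(\Omega)$, and its energy identity gives a bound in $H^1([0,T];L^2(\Omega))$. By linearity, weak convergence is enough to pass to the limit in the equation, and this also constructs the limit flow. Weak convergence is enough for the lower bound on the energies too, because
\[
|z|^{\alpha-d}\ \text{ increases to }\ |z|^{-d}\quad\text{as }\alpha\downarrow0\,,\qquad\text{for }0<|z|<1\,.
\]
Strong convergence then comes from the energy identity, once we know that the limit flow loses no more energy than it dissipates. We check this by expanding a square. Thus the first and third stages above disappear, and the second takes a few lines. A reader interested only in Theorem \ref{main} needs just Section \ref{sec:setting}, Theorem \ref{gamma1}(ii) and Subsection \ref{sec:operators}.

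In the other three regimes the generators are uniformly bounded and converge pointwise, so we can pass to the limit term by term in the exponential series (Theorems \ref{flow0} and \ref{flowd}). Signs play no role in this argument. In particular, the scaled flows with reversed sign converge to an exponential growth, which answers the convergence question raised in the Introduction and in Remark 4.3 of \cite{DMPS}. For completeness, we also give brief proofs of all the $\Gamma$-convergence and compactness theorems of that paper (Theorems \ref{gamma0}, \ref{gamma1} and \ref{gammad}).

The individual tools are not new. The splitting of $\hJ^\alpha$ into short- and long-range parts is taken from \cite{DNP,CDKNP,DMPS}. Monotonicity in the order appears in \cite{DNP,CDKNP} for positive orders, where the limit is approached from above. The good behavior of increasing limits is classical, both in $\Gamma$-convergence \cite[Chapter 5]{DM} and for quadratic forms \cite{Kato,Simon}; the latter theory would offer another route to Theorem \ref{main}, through resolvent convergence and the spectral theorem. Our energy inequality for the limit flow is one half of the chain rule \cite[Lemme 3.3]{Bre}, which we obtain by time differences in the spirit of \cite{AL}. The way we deduce strong convergence from it is that of \cite{SS}. None of these results is assumed below: we use only basic measure theory and Hilbert space facts.

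\section{Setting of the problem}\label{sec:setting}

Throughout, $\Omega\subset\R^d$ is a bounded open set with Lipschitz boundary, $B_r$ is the ball of radius $r$ centered at the origin, $\omega_d:=|B_1|$, and $R>\max\{1,\operatorname{diam}\Omega\}$ is fixed. Functions on $\Omega$ are real valued and extended by zero to $\R^d$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the scalar product of $L^2(\R^d)$.

For $k\in L^1(B_R)$ and $u\in L^2(\Omega)$ we set $K[k]u(x):=\int_\Omega k(x-y)u(y)\ud y$ for $x\in\Omega$. The operator $K[k]$ is symmetric when $k$ is even, and Young's inequality gives
\begin{equation}\label{young}
\|K[k]u\|\le\|k\|_{L^1(B_R)}\|u\|\,.
\end{equation}

Let $k^\alpha(z):=|z|^{\alpha-d}$. For $\alpha\in(0,d)$ the Riesz energy and its renormalization read
\[
\J^\alpha(u)=-\langle K[k^\alpha]u,u\rangle\,,\qquad
\hJ^\alpha(u)=\J^\alpha(u)+\frac{d\omega_d}{\alpha}\|u\|^2\,.
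\]
Put $D_zu:=u(\cdot+z)-u$ and, for $\alpha\in[0,d)$,
\[
\G_1^\alpha(u):=\frac12\int_{B_1}\|D_zu\|^2k^\alpha(z)\ud z\,,\qquad
\J_1^\alpha(u):=-\langle K[k^\alpha\chi_{\R^d\setminus B_1}]u,u\rangle\,.
\]
We have $\frac12\|D_zu\|^2=\|u\|^2-\langle u(\cdot+z),u\rangle$ and, for $\alpha>0$, $\int_{B_1}k^\alpha=d\omega_d/\alpha$. Hence
\begin{equation}\label{Gbounded}
\G_1^\alpha(u)=\frac{d\omega_d}{\alpha}\|u\|^2-\langle K[k^\alpha\chi_{B_1}]u,u\rangle\qquad\text{for }\alpha\in(0,d)\,,
\end{equation}
so that $\hJ^\alpha=\G_1^\alpha+\J_1^\alpha$. Accordingly, one defines
\[
\hJ^0:=\G_1^0+\J_1^0\,,\qquad H_0^0(\Omega):=\{u\in L^2(\Omega):\ \G_1^0(u)<+\infty\}\,.
\]
We give $H^0_0(\Omega)$ the norm $(\|u\|^2+\G_1^0(u))^{1/2}$. On this space $\hJ^0$ is a continuous quadratic form, and $\hJ^0(u,v)$ denotes the associated symmetric bilinear form.

Since $k^\alpha\le1$ outside $B_1$, we have $|\J_1^\alpha(u)|\le\|u\|_{L^1}^2\le|\Omega|\|u\|^2$. Therefore
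\begin{equation}\label{lower}
\hJ^\alpha(u)\ge\G_1^\alpha(u)-|\Omega|\|u\|^2\ge-|\Omega|\|u\|^2\qquad\text{for }\alpha\in[0,d)\,.
\end{equation}
Inside $B_1$ the kernels increase as $\alpha$ decreases, so by monotone convergence
\begin{equation}\label{mono}
\G_1^\alpha(u)\uparrow\G_1^0(u)\quad\text{as }\alpha\downarrow0\,,\qquad\text{for every }u\in L^2(\Omega)\,.
\end{equation}

We close the section with a standard fact (compare \cite[Lemma 1.2]{DMPS}).

\begin{lemma}\label{kernel}
If $k_n\to k$ in $L^1(B_R)$ and $v^n\weakly v$ in $L^2(\Omega)$, then $\langle K[k_n]v^n,v^n\rangle\to\langle K[k]v,v\rangle$.
\end{lemma}

\begin{proof}
The norms $\|v^n\|$ are bounded and bounded kernels are dense in $L^1(B_R)$. By \eqref{young}, it is thus enough to treat the case $k_n=k\in L^\infty(B_R)$. Then the functions $K[k]v^n$ are uniformly bounded and converge pointwise to $K[k]v$. Hence they converge strongly in $L^2(\Omega)$, and the claim follows.
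\end{proof}

\section{$\Gamma$-convergence of the Riesz energies as $\alpha\to0^+$}

We begin with the leading term. For every $r>0$ we have $\alpha\int_{B_r}k^\alpha=d\omega_dr^\alpha\to d\omega_d$ as $\alpha\to0^+$. So the kernels $\alpha k^\alpha\chi_{B_R}/(d\omega_d)$ form an approximate identity, and
\begin{equation}\label{approxid}
\alpha K[k^\alpha]u\to d\omega_d\,u\quad\text{in }L^2(\Omega)\,,\qquad\text{for every }u\in L^2(\Omega)\,.
\end{equation}

\begin{theorem}[{\cite[Theorem 2.1]{DMPS}}]\label{gamma0}
Let $\alpha_n\in(0,d)$ tend to $0$ and let $u\in L^2(\Omega)$.
\begin{itemize}
\item[(i)] ($\Gamma$-liminf inequality) If $u^n\weakly u$ in $L^2(\Omega)$, then $d\omega_d\|u\|^2\le\liminf_n\big(-\alpha_n\J^{\alpha_n}(u^n)\big)$.
\item[(ii)] ($\Gamma$-limsup inequality) $-\alpha_n\J^{\alpha_n}(u)\to d\omega_d\|u\|^2$.
\end{itemize}
\end{theorem}

\begin{proof}
Statement (ii) follows from \eqref{approxid}. For (i) we use Riesz's composition formula \cite{Landkof}: away from the origin $k^{\alpha/2}*k^{\alpha/2}$ is finite, positive, radial and $(\alpha-d)$-homogeneous, so it equals $c\,k^\alpha$ with $c>0$. Fubini's theorem, which applies because $\J^\alpha(|v|)$ is finite, gives $-c\J^\alpha(v)=\|k^{\alpha/2}*v\|^2\ge0$ for all $v\in L^2(\Omega)$. Taking $v=u^n-u$ and using \eqref{approxid}, we get
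\[
-\alpha_n\J^{\alpha_n}(u^n)\ge\langle\alpha_nK[k^{\alpha_n}]u,2u^n-u\rangle\to d\omega_d\|u\|^2\,.\qedhere
\]
\end{proof}

The next statement contains \cite[Theorem 2.3]{DMPS}. Note that (ii) requires only weak convergence. Since $\alpha_n\equiv0$ is allowed, it includes the lower semicontinuity of $\hJ^0$.

\begin{theorem}\label{gamma1}
Let $\alpha_n\in[0,d)$ tend to $0$.
\begin{itemize}
\item[(i)] (Compactness) If $u^n\in L^2(\Omega)$ and $\hJ^{\alpha_n}(u^n)+(|\Omega|+m)\|u^n\|^2\le M$ for some $m,M>0$ and all $n$, then a subsequence converges strongly in $L^2(\Omega)$ to an element of $H_0^0(\Omega)$.
\item[(ii)] ($\Gamma$-liminf inequality) If $u^n\weakly u$ in $L^2(\Omega)$, then $\hJ^0(u)\le\liminf_n\hJ^{\alpha_n}(u^n)$.
\item[(iii)] ($\Gamma$-limsup inequality) $\hJ^{\alpha_n}(u)\to\hJ^0(u)$ for every $u\in L^2(\Omega)$.
\end{itemize}
\end{theorem}

\begin{proof}
{\it Proof of (ii) and (iii).} Let $u^n\weakly u$. By Lemma \ref{kernel}, $\J_1^{\alpha_n}(u^n)\to\J_1^0(u)$. For $\beta\in(0,d)$ the quadratic form $\G_1^\beta$ is nonnegative and, by \eqref{Gbounded}, continuous on $L^2(\Omega)$. It is therefore weakly lower semicontinuous, and \eqref{mono} yields
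\begin{equation}\label{liminfG}
\G_1^0(u)=\sup_{\beta}\G_1^\beta(u)\le\sup_\beta\,\liminf_{n}\G_1^\beta(u^n)\le\liminf_n\G_1^{\alpha_n}(u^n)\,.
\end{equation}
This proves (ii). Statement (iii) follows from \eqref{mono} and $\J_1^{\alpha_n}(u)\to\J_1^0(u)$.

{\it Proof of (i).} As in \cite{JW}, we compare the energy with a large multiple of the squared $L^2$ norm minus a convolution term. By \eqref{lower}, $\G_1^{\alpha_n}(u^n)+m\|u^n\|^2\le M$. So $u^n\weakly u$ along a subsequence, and $\G_1^0(u)\le M$ by \eqref{liminfG}. Fix $\beta\in(0,d)$. For large $n$, \eqref{mono} gives
\[
\G_1^\beta(u^n-u)\le2\G_1^\beta(u^n)+2\G_1^\beta(u)\le4M\,.
\]
By \eqref{Gbounded} and Lemma \ref{kernel}, it follows that $\limsup_n\|u^n-u\|^2\le4M\beta/(d\omega_d)$. Now let $\beta\to0^+$.
\end{proof}

\section{$\Gamma$-convergence of the Riesz energies as $\alpha\to d^-$}

Set $\tilde k^\alpha:=(k^\alpha-1)/(d-\alpha)$ for $\alpha\in(0,d)$ and $\tilde k^d(z):=\log\frac1{|z|}$. Define
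\[
\J^d(u):=-\langle K[1]u,u\rangle=-\Big(\int_\Omega u\ud x\Big)^2,\qquad
\tJ^\alpha(u):=-\langle K[\tilde k^\alpha]u,u\rangle\quad\text{for }\alpha\in(0,d]\,.
\]
Thus $\tJ^\alpha=(\J^\alpha-\J^d)/(d-\alpha)$ for $\alpha<d$. As $\alpha\to d^-$ we have $\tilde k^\alpha(z)\to\tilde k^d(z)$ for $z\neq0$. For $\alpha\ge d/2$ the mean value theorem gives $|\tilde k^\alpha(z)|\le(1+|z|^{-d/2})\,|\log|z||$. By dominated convergence,
\begin{equation}\label{kerneld}
\tilde k^\alpha\to\tilde k^d\quad\text{and}\quad k^\alpha=1+(d-\alpha)\tilde k^\alpha\to1\qquad\text{in }L^1(B_R)\,.
\end{equation}

\begin{theorem}[{\cite[Theorems 3.1 and 3.4]{DMPS}}]\label{gammad}
If $\alpha_n\in(0,d)$ tend to $d$ and $u^n\weakly u$ in $L^2(\Omega)$, then $\J^{\alpha_n}(u^n)\to\J^d(u)$ and $\tJ^{\alpha_n}(u^n)\to\tJ^d(u)$. Hence $\pm\J^d$ and $\pm\tJ^d$ are the $\Gamma$-limits of $\pm\J^{\alpha_n}$ and $\pm\tJ^{\alpha_n}$ for the weak convergence of $L^2(\Omega)$.
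\end{theorem}

\begin{proof}
Combine \eqref{kerneld} with Lemma \ref{kernel}.
\end{proof}

\section{Convergence of the flows}

\subsection{The Riesz potentials and the $0$-fractional Laplacian}\label{sec:operators}
With the normalization of \cite{DMPS}, we set $(-\Delta)^{-\frac\alpha2}:=2K[k^\alpha]$ for $\alpha\in(0,d)$, and $(-\Delta)^{-\frac d2}:=2K[\tilde k^d]$. For $\alpha\in(0,d)$ the operator
\[
A_\alpha:=\frac{2d\omega_d}{\alpha}\,\mathrm{Id}-(-\Delta)^{-\frac\alpha2}
\]
is bounded and symmetric on $L^2(\Omega)$, and $\langle A_\alpha u,u\rangle=2\hJ^\alpha(u)$. For $\varphi\in\Cc(\Omega)$ and $x\in\Omega$,
\[
A_\alpha\varphi(x)=\int_{B_1}\big(2\varphi(x)-\varphi(x+z)-\varphi(x-z)\big)k^\alpha(z)\ud z-2\int_{\R^d\setminus B_1}\varphi(x+z)k^\alpha(z)\ud z\,.
\]
By definition, $(-\Delta)^0\varphi(x)$ is the right-hand side with $\alpha=0$. Since $\varphi$ is Lipschitz and bounded, and $\varphi(x+z)=0$ for $|z|\ge R$, dominated convergence gives
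\begin{equation}\label{consistency}
\sup_\Omega|A_\alpha\varphi-(-\Delta)^0\varphi|\le C_\varphi\int_{B_R}|z|\,|k^\alpha(z)-k^0(z)|\ud z\to0\qquad\text{as }\alpha\to0^+.
\end{equation}
Moreover, the identity $\langle u,2\varphi-\varphi(\cdot+z)-\varphi(\cdot-z)\rangle=\langle D_zu,D_z\varphi\rangle$ and Fubini's theorem give
\begin{equation}\label{parts}
\langle u,(-\Delta)^0\varphi\rangle=2\hJ^0(u,\varphi)\qquad\text{for }u\in H_0^0(\Omega)\,,\ \varphi\in\Cc(\Omega)\,.
\end{equation}

As in \cite{DMPS}, $(-\Delta)^0$ acts on $H_0^0(\Omega)$ by duality. Thus $u\in H^1([0,T];L^2(\Omega))$ {\it solves} $u_t=-(-\Delta)^0u$ if, for a.e.\ $t$, we have $u(t)\in H_0^0(\Omega)$ and
\begin{equation}\label{distr}
\langle u_t(t),\varphi\rangle=-\langle u(t),(-\Delta)^0\varphi\rangle\qquad\text{for all }\varphi\in\Cc(\Omega)\,.
\end{equation}
By \eqref{parts} and Lemma \ref{density} below, \eqref{distr} is equivalent to the gradient flow equation
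\begin{equation}\label{weakform}
\langle u_t(t),w\rangle=-2\hJ^0(u(t),w)\qquad\text{for all }w\in H_0^0(\Omega)\,.
\end{equation}
This equivalence is the only point where the regularity of $\partial\Omega$ is used. The lemma is known \cite[Theorem 3.1]{CW}; we include the usual proof by translation and mollification, which is also sketched in \cite{CDKNP}.

\begin{lemma}\label{density}
$\Cc(\Omega)$ is dense in $H_0^0(\Omega)$.
\end{lemma}

\begin{proof}
Let $u\in H_0^0(\Omega)$. If $\eta\in\Cc(\R^d)$, then $\|D_z(\eta u)\|\le C_\eta(\|D_zu\|+|z|\|u\|)$, so $\eta u\in H_0^0(\Omega)$. Since $\partial\Omega$ is Lipschitz, a partition of unity reduces us to the case in which $\operatorname{supp}u+\varepsilon e\subset\Omega$ for some $e\in\R^d$ and all small $\varepsilon>0$. Let $\rho_\varepsilon$ be a smooth probability density supported in $\varepsilon e+B_r$, with $r\le\varepsilon$ so small that $\rho_\varepsilon*u\in\Cc(\Omega)$. As $\varepsilon\to0^+$ we have $\rho_\varepsilon*v\to v$ in $L^2(\R^d)$ for every $v\in L^2(\R^d)$. In particular $\rho_\varepsilon*u\to u$, and $\|D_z(\rho_\varepsilon*u-u)\|=\|\rho_\varepsilon*D_zu-D_zu\|\to0$ for every $z$. The last norm is at most $2\|D_zu\|$, so $\G_1^0(\rho_\varepsilon*u-u)\to0$ by dominated convergence.
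\end{proof}

\subsection{Stability for bounded generators}
If $L$ is a bounded operator on $L^2(\Omega)$, the problem $u_t=Lu$, $u(0)=u_0$ has the smooth solution $u(t)=e^{tL}u_0=\sum_{j\ge0}\frac{t^j}{j!}L^ju_0$. By Gronwall's lemma there is no other solution in $H^1([0,T];L^2(\Omega))$.

\begin{lemma}\label{series}
Let $L_n$, $L$ be bounded operators on $L^2(\Omega)$ such that $L_nv\to Lv$ for every $v$, and let $u_0^n\to u_0$ in $L^2(\Omega)$. Then $u^n(t):=e^{tL_n}u_0^n$ converges to $u(t):=e^{tL}u_0$ in $\mathrm C^1([0,T];L^2(\Omega))$ for every $T>0$. In particular, $\langle L_nu^n(t),u^n(t)\rangle\to\langle Lu(t),u(t)\rangle$ for every $t\in[0,T]$.
\end{lemma}

\begin{proof}
By the uniform boundedness principle, the norms of the $L_n$ are bounded. By induction, $L_n^ju_0^n\to L^ju_0$ for every $j$. Dominated convergence for series then gives
\[
\sup_{t\in[0,T]}\|u^n(t)-u(t)\|\le\sum_{j\ge0}\frac{T^j}{j!}\|L_n^ju_0^n-L^ju_0\|\to0\,.
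\]
The same argument, applied to the data $L_nu_0^n\to Lu_0$, gives the convergence of the derivatives.
\end{proof}

\subsection{The flows as $\alpha\to0^+$}
We first treat the scaled flows. With the minus sign, the following result gives \cite[Theorem 4.2]{DMPS}. The plus sign is the case left open there.

\begin{theorem}\label{flow0}
Let $T>0$, let $\alpha_n\in(0,d)$ tend to $0$, and let $u_0^n\to u_0^\infty$ in $L^2(\Omega)$. For either choice of sign, the unique solutions $u^n\in H^1([0,T];L^2(\Omega))$ of
\[
u_t=\pm\alpha_n(-\Delta)^{-\frac{\alpha_n}2}u\,,\qquad u(0)=u_0^n
\]
converge in $\mathrm C^1([0,T];L^2(\Omega))$ to the unique solution $u^\infty$ of $u_t=\pm2d\omega_du$, $u(0)=u_0^\infty$. In addition, $-\alpha_n\J^{\alpha_n}(u^n(t))\to d\omega_d\|u^\infty(t)\|^2$ for every $t\in[0,T]$.
\end{theorem}

\begin{proof}
By \eqref{approxid}, Lemma \ref{series} applies with $L_n=\pm2\alpha_nK[k^{\alpha_n}]$ and $L=\pm2d\omega_d\,\mathrm{Id}$.
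\end{proof}

We come to the main theorem.

\begin{theorem}[{\cite[Theorem 4.4]{DMPS}}]\label{main}
Let $T>0$, let $\alpha_n\in(0,d)$ tend to $0$, and let $u_0^n\to u_0^\infty$ in $L^2(\Omega)$ with $M:=\sup_n\hJ^{\alpha_n}(u_0^n)<+\infty$. Then $u_0^\infty\in H_0^0(\Omega)$, the problems
\begin{align}
u_t&=(-\Delta)^{-\frac{\alpha_n}2}u-\frac{2d\omega_d}{\alpha_n}u\,,& u(0)&=u_0^n\,,\label{Pn}\\
u_t&=-(-\Delta)^0u\,,& u(0)&=u_0^\infty\label{P}
\end{align}
have unique solutions $u^n$ and $u^\infty$ in $H^1([0,T];L^2(\Omega))$, and $u^n\weakly u^\infty$ in this space. If in addition
\begin{equation}\label{prepared}
\hJ^{\alpha_n}(u_0^n)\to\hJ^0(u_0^\infty)\,,
\end{equation}
then $u^n\to u^\infty$ strongly in $H^1([0,T];L^2(\Omega))$ and, for every $t\in[0,T]$,
\[
\|u^n(t)-u^\infty(t)\|\to0\,,\qquad\hJ^{\alpha_n}(u^n(t))\to\hJ^0(u^\infty(t))\,.
\]
\end{theorem}

\begin{proof}
{\it Step 1: uniqueness and bounds.} The unique solution of \eqref{Pn} is $u^n(t)=e^{-tA_{\alpha_n}}u_0^n$. Let $v$ solve the equation in \eqref{Pn} or in \eqref{P}, and let $\alpha=\alpha_n$ or $\alpha=0$ accordingly. Testing with $v$, by means of \eqref{weakform} if $\alpha=0$, and using \eqref{lower}, we find
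\[
\frac{\mathrm d}{\mathrm dt}\|v\|^2=-4\hJ^\alpha(v)\le4|\Omega|\|v\|^2\quad\text{a.e.},\qquad\text{so that}\qquad\|v(t)\|\le e^{2|\Omega|t}\|v(0)\|\,.
\]
By linearity, \eqref{P} has at most one solution. Also, $\|u^n(t)\|$ is bounded uniformly in $n$ and $t\in[0,T]$. Next, $\frac{\mathrm d}{\mathrm dt}\hJ^{\alpha_n}(u^n)=\langle A_{\alpha_n}u^n,u^n_t\rangle=-\|u_t^n\|^2$, that is,
\begin{equation}\label{energy}
\hJ^{\alpha_n}(u^n(t))+\int_0^t\|u_t^n(s)\|^2\ud s=\hJ^{\alpha_n}(u_0^n)\le M\qquad\text{for every }t\in[0,T]\,.
\end{equation}
Together with \eqref{lower}, this shows that $\{u^n\}$ is bounded in $H^1([0,T];L^2(\Omega))$.

\smallskip
{\it Step 2: weak convergence.} Let $u$ be the weak limit in $H^1([0,T];L^2(\Omega))$ of a subsequence. Evaluation at a given time is a bounded linear map, so $u^n(t)\weakly u(t)$ for every $t$, and $u(0)=u_0^\infty$. By Theorem \ref{gamma1}(ii) and \eqref{energy},
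\[
E(t):=\hJ^0(u(t))\le M\qquad\text{for every }t\in[0,T]\,.
\]
In particular $u(t)\in H_0^0(\Omega)$ for every $t$, including $t=0$. For $\varphi\in\Cc(\Omega)$ we have $\langle u^n(t)-u_0^n,\varphi\rangle=-\int_0^t\langle u^n(s),A_{\alpha_n}\varphi\rangle\ud s$. Passing to the limit by \eqref{consistency}, we obtain
\[
\langle u(t)-u_0^\infty,\varphi\rangle=-\int_0^t\langle u(s),(-\Delta)^0\varphi\rangle\ud s\qquad\text{for every }t\in[0,T]\,.
\]
The integrand is continuous, so \eqref{distr} holds at every $t$ where $u$ is differentiable, hence a.e. Thus $u^\infty:=u$ solves \eqref{P}. By uniqueness, the whole sequence converges weakly to $u$.

\smallskip
{\it Step 3: an energy inequality for the limit.} Fix $t\in(0,T]$ and let $I:=\int_0^t\|u_t(s)\|^2\ud s$. We claim that
\begin{equation}\label{reverse}
E(0)\le E(t)+I\,.
\end{equation}
The function $E$ is bounded, by Step 2 and \eqref{lower}. It is lower semicontinuous, by Theorem \ref{gamma1}(ii) with $\alpha_n\equiv0$. For $0<h<t$ and $0<s<t$ set
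\[
w(s):=u(\min\{s+h,t\})-u(s)=\int_0^h(\chi_{(0,t)}u_t)(s+r)\ud r\,.
\]
Then $w(s)\in H_0^0(\Omega)$, and $\int_0^t\|w(s)\|^2\ud s\le h^2I$ by Minkowski's inequality. Expanding $\hJ^0(u(s)+w(s))$ and using \eqref{weakform} and \eqref{lower}, we get for a.e.\ $s$
\[
E(s)-E(\min\{s+h,t\})=\langle u_t(s),w(s)\rangle-\hJ^0(w(s))\le\|u_t(s)\|\|w(s)\|+|\Omega|\|w(s)\|^2\,.
\]
We integrate over $s\in(0,t)$. On the left, the integrals of $E$ over $(h,t)$ cancel. On the right, we use the Cauchy--Schwarz inequality. The result is
\[
\int_0^hE(s)\ud s-hE(t)\le hI+|\Omega|h^2I\,.
\]
Dividing by $h$ and letting $h\to0^+$, we obtain \eqref{reverse} from the lower semicontinuity of $E$ at $0$.

\smallskip
{\it Step 4: strong convergence.} Assume \eqref{prepared}, and let $t$ and $I$ be as in Step 3. By Theorem \ref{gamma1}(ii) and the weak lower semicontinuity of the norm,
\[
\liminf_n\hJ^{\alpha_n}(u^n(t))\ge E(t)\,,\qquad\liminf_n\int_0^t\|u_t^n(s)\|^2\ud s\ge I\,.
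\]
By \eqref{energy}, \eqref{prepared} and \eqref{reverse}, the sum of these two sequences tends to $E(0)\le E(t)+I$. Therefore they converge to $E(t)$ and to $I$, respectively. The first limit is the asserted convergence of the energies, which for $t=0$ is \eqref{prepared} itself. The second, for $t=T$, shows that the weak convergence $u_t^n\weakly u_t$ in $L^2([0,T];L^2(\Omega))$ is strong. Since $u_0^n\to u_0^\infty$, integration in time gives $\sup_{t\in[0,T]}\|u^n(t)-u(t)\|\to0$. Hence $u^n\to u$ in $H^1([0,T];L^2(\Omega))$.
\end{proof}

\subsection{The flows as $\alpha\to d^-$}
Our last statement contains \cite[Theorems 4.5 and 4.6]{DMPS}.

\begin{theorem}\label{flowd}
Let $T>0$, let $\alpha_n\in(0,d)$ tend to $d$, let $u_0^n\to u_0^\infty$ in $L^2(\Omega)$, and fix a sign. Consider either of the following pairs of equations:
\begin{align*}
&\text{\rm(a)}\quad u_t=\pm(-\Delta)^{-\frac{\alpha_n}2}u\,,&& u_t=\pm2\int_\Omega u\ud y\,;\\
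&\text{\rm(b)}\quad u_t=\pm\frac1{d-\alpha_n}\Big[(-\Delta)^{-\frac{\alpha_n}2}u-2\int_\Omega u\ud y\Big]\,,&& u_t=\pm(-\Delta)^{-\frac d2}u\,.
\end{align*}
In $H^1([0,T];L^2(\Omega))$, the first equation has a unique solution $u^n$ starting from $u_0^n$, and the second has a unique solution $u^\infty$ starting from $u_0^\infty$. We have $u^n\to u^\infty$ in $\mathrm C^1([0,T];L^2(\Omega))$. For every $t\in[0,T]$, $\J^{\alpha_n}(u^n(t))\to\J^d(u^\infty(t))$ in case {\rm(a)}, and $\tJ^{\alpha_n}(u^n(t))\to\tJ^d(u^\infty(t))$ in case {\rm(b)}.
\end{theorem}

\begin{proof}
Take $L_n=\pm2K[k^{\alpha_n}]$ and $L=\pm2K[1]$ in case (a), and $L_n=\pm2K[\tilde k^{\alpha_n}]$ and $L=\pm2K[\tilde k^d]$ in case (b). By \eqref{young} and \eqref{kerneld}, $L_n\to L$ in operator norm, so Lemma \ref{series} applies.
\end{proof}

\end{document}
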